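\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\height}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\title{Prescribing the Dimensions of Formal Fiber Rings by a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a complete local UFD with the same cardinality as its residue field. When $T$ is equicharacteristic of dimension at least three, Fleming, Ji, Loepp, McDonald, Pande, and Schwein showed that $T$ is the completion of a local UFD whose formal fibers at the primes of height zero and one have prescribed dimensions. We give a short, self-contained proof of their theorem and of its version for excellent rings. The proof builds a subfield of the fraction field of $T$, using one adjunction lemma and one recursion. It also covers mixed characteristic and dimension two.
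\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a local ring with completion $T$, and let $\p$ be a prime ideal of $A$ with residue field $\kappa(\p)$. The ring $T\otimes_A\kappa(\p)$ is called the \emph{formal fiber ring} of $A$ at $\p$, and its dimension is written $\alpha(A,\p)$. It is a localization of $T/\p T$, and its prime ideals correspond to the primes of $T$ that contract to $\p$. For a domain, the fiber at $(0)$ is called \emph{generic}.

Matsumura \cite{Mat88} proved that $\alpha(A,\p)$ cannot increase as $\p$ grows. For local domains essentially of finite type over a field, he found its value at a nonmaximal prime to be $\dim A-\height\p-1$. For such rings a positive dimension always drops on passing from $(0)$ to a prime of height one. Heinzer, Rotthaus, and Sally asked whether something similar is true of excellent rings. For domains their question, recorded in \cite{FJ}, is as follows.

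\begin{question}
If $A$ is an excellent local domain with $\alpha(A,(0))>0$, can $\alpha(A,\p)=\alpha(A,(0))$ hold for only finitely many height one primes $\p$?
\end{question}

Boocher, Daub, and Loepp \cite{BDL} gave an example with a countably infinite set of such primes. Fleming, Ji, Loepp, McDonald, Pande, and Schwein \cite{FJ18} found nonexcellent UFDs in which equality holds at every height one prime. In \cite[Theorems 4.1 and 5.1]{FJ} the same authors went much further. They prescribed the generic dimension and, for each admissible $d$, the number of height one primes with $\alpha(A,\p)=d$. They also made $A$ excellent when $T$ is regular and contains $\mathbb Q$.

Our purpose is to give a simpler proof of these last two theorems. Theorem~\ref{main} contains the first, and requires neither equal characteristic nor $\dim T\geq3$. Theorem~\ref{excellent} contains the second, and requires regularity of $T$ at just one prime.

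The proof in \cite{FJ}, which is the only earlier one we know, follows Heitmann \cite{Hei93} in building a chain of subrings of $T$. Separate arguments adjoin representatives of cosets of the square of the maximal ideal, prime factors, generators of prime ideals, and solutions of linear equations. The last of these is the hardest, since common factors must be removed again whenever the ring grows. The arguments are assembled by recursions nested three deep.

We instead build a field $K$ and put $A=K\cap T$. Along the way we choose primes $\fq$ of $T$, and the only invariant we maintain is that each $K\cap T_\fq$ is a valuation ring of a specified form. Every element that we need is then found in a coset $t+J$ of an ideal of $T$. Lemma~\ref{adjoin} says that an element of such a coset can be adjoined whenever the coset, localized at each chosen prime, can be written as $c+bT_\fq$ with $b,c\in K$. The elements $b$ and $c$ may vary with $\fq$. This freedom makes common factors irrelevant: over a valuation ring, a linear equation is solved by one division. The one lemma therefore does all four jobs, and it suffices to run through a list of cosets. The intermediate fields need no closure properties.

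This local criterion is our contribution, and the surrounding strategy is inherited. Transfinite adjunction of residually transcendental elements is Heitmann's method \cite{Hei93}, and we recognize the completion by a version of his criterion \cite[Proposition 1]{Hei94}. Keeping a given prime in the generic fiber goes back to Loepp \cite{Loe97}, and making $A\to T/J$ onto for all suitable $J$ is a device found in \cite{CL}. From \cite{FJ} we take the plan of keeping the prime elements of $A$ prime in $T$ and attaching to each a prime ideal in the regular locus of its quotient. Intersections of $T$ with a subfield occur there too, and have a long history \cite{HRW}. We use no result of these papers without proving it.

Rings are commutative with identity, and local rings are Noetherian. Cardinals are identified with initial ordinals, and numbered references to \cite{FJ} follow the arXiv version. Section~2 contains two avoidance lemmas and Section~3 constructs $A$. Its formal fibers are computed in Section~4, and excellence is treated in Section~5.

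\section{Preliminary Lemmas}

The following hypotheses are in force throughout Sections 2 and 3.

\begin{assumption}\label{ass}
The ring $(T,\m)$ is a complete local UFD with $\dim T\geq2$ and $|T|=|T/\m|$. The prime ideal $\fP\neq\m$ contains no nonzero element of the prime subring of $T$.
\end{assumption}

The condition on the prime subring is automatic if $T$ is equicharacteristic. Write $L$ for the fraction field of $T$, put $\tau=|T|$, and call a set \emph{small} if its cardinality is less than $\tau$. For $0\neq z\in\m$, the sums $\sum_{i\in E}z^i$ with $E\subseteq\mathbb N$ are distinct, so $\tau$ is uncountable. Thus a small union of finite sets is small, and a small subset of $L$ generates a small field.

Beyond basic commutative algebra, the proof of Theorem~\ref{main} uses two standard facts: a complete local ring is catenary \cite[Theorem 29.4]{Mat86}, and its regular locus is open \cite[6.12.7]{EGA}.

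Our first lemma takes the place of the avoidance lemma \cite[Lemma 3]{Hei93}.

\begin{lemma}\label{generic}
Let $(\fq_i)$ be a small family of primes of $T$, with repetitions allowed.
\begin{enumerate}
\item If each $G_i\in T_{\fq_i}[X]$ has nonzero image in $\kappa(\fq_i)[X]$, then there is $u\in T$ with $G_i(u)\in T_{\fq_i}^\times$ for all $i$.
\item If no $\fq_i$ equals $\m$, then some element of $\m$ lies in no $\fq_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq T$ be a set of representatives for $T/\m$. Distinct elements of $U$ differ by a unit, so $U$ maps injectively to each field $\kappa(\fq_i)$. Each $G_i$ therefore rules out only finitely many $u\in U$. Since $|U|=\tau$, this proves (1). For (2), write $\m=(m_1,\dots,m_r)$ and take every $G_i$ to be $m_1X+\dots+m_rX^r$.
\end{proof}

The second lemma is the argument of \cite[Lemma 3.5]{FJ}, stated for an arbitrary small set.

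\begin{lemma}\label{pick}
Let $p$ be a prime element of $T$, let $S\subseteq T\setminus pT$ be small, and let $0\leq d\leq\dim T-2$. Then some prime of height $d+1$ contains $p$ and is disjoint from $S$.
\end{lemma}

\begin{proof}
For $d=0$ take $pT$. For $d>0$, induction gives a prime $\p$ of height $d$ that contains $p$ and is disjoint from $S$. By the principal ideal theorem and catenarity, a prime minimal over $\p+sT$, for any $s\notin\p$, has height $d+1<\dim T$. Use Lemma~\ref{generic}(2) to choose $z\in\m$ outside $\p$ and outside all primes minimal over the ideals $\p+sT$ with $s\in S$. Let $\fq$ be minimal over $\p+zT$, so that $\height\fq=d+1$. If $\fq$ contained some $s\in S$, its height would make it minimal over $\p+sT$, contrary to $z\in\fq$.
\end{proof}

\section{The Construction}

We begin with the invariant to be maintained.

\begin{definition}
A \emph{marked prime} is a prime ideal $\fq$ of $T$ together with a nonzero element $p\in T$, its \emph{mark}. A subfield $K\subseteq L$ \emph{fits} $\fq$ if
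\[
p\in K\qquad\text{and}\qquad K^\times\subseteq p^{\mathbb Z}\,T_\fq^\times .
\]
It fits a set of marked primes if it fits each member.
\end{definition}

We give $\fP$ the mark $1$, so that the prime field of $L$ fits $\fP$ by Assumption~\ref{ass}. Every other marked prime will be marked by a prime element that it contains. Comparing exponents of $p$ shows that if $K$ fits $\fq$, then
\begin{equation}\label{divide}
\text{every nonempty finite set $E\subseteq K^\times$ has a member $a$ with $E\subseteq aT_\fq$.}
\end{equation}

\begin{definition}
A \emph{coset} is a set $C=t+J$, where $t\in T$ and $J$ is an ideal of $T$. Its localization at a prime $\fq$ is $C_\fq=t+JT_\fq$. We say that $C$ is \emph{defined over $K$ at $\fq$} if $C_\fq=c+bT_\fq$ for some $c\in K$ and $b\in K^\times$.
\end{definition}

If $J\not\subseteq\fq$, then $C_\fq=T_\fq$, so $C$ is defined at $\fq$ over every subfield of $L$.

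The next lemma is the only way in which we enlarge a field. Its proof is Gauss's extension of a valuation, carried out in a different coordinate at each prime.

\begin{lemma}\label{adjoin}
Let $K$ be a small subfield of $L$ that fits a small set $\cQ$ of marked primes. If a coset $C$ is defined over $K$ at every member of $\cQ$, then there is $x\in C$ such that $K(x)$ fits $\cQ$.
\end{lemma}

\begin{proof}
Write $C=t+J$ with $J=(g_1,\dots,g_r)$, and put
\[
f(X)=t+g_1X+\dots+g_rX^r .
\]
Then $f(u)\in C$ for all $u\in T$.

Fix $\fq\in\cQ$ and a nonzero $F\in K[X]$. Write $C_\fq=c+bT_\fq$ with $c\in K$ and $b\in K^\times$. Since $t-c\in bT_\fq$ and $JT_\fq=bT_\fq$, the polynomial $h=(f-c)/b$ lies in $T_\fq[X]$, and one of its coefficients $g_i/b$ is a unit. So the image of $h$ in $\kappa(\fq)[X]$ is nonconstant. By \eqref{divide} we can write $F(c+bX)=aF_0(X)$, where $a\in K^\times$ and $F_0\in T_\fq[X]$ has a coefficient equal to $1$. Consequently
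\[
F(f(X))/a=F_0(h(X))
\]
lies in $T_\fq[X]$ and has nonzero image in $\kappa(\fq)[X]$.

The pairs $(\fq,F)$ form a small set. By Lemma~\ref{generic}(1), there is one $u\in T$ such that $x=f(u)$ satisfies $F(x)\in K^\times T_\fq^\times$ for all of them. Taking quotients gives $K(x)^\times\subseteq K^\times T_\fq^\times$ for every $\fq\in\cQ$, so $K(x)$ fits $\cQ$.
\end{proof}

We now carry out the recursion. Each stage treats one coset and creates one marked prime.

\begin{lemma}\label{field}
Let $(d_\beta)_{\beta<\tau}$ be integers with $0\leq d_\beta\leq\dim T-2$. There are a subfield $K\subseteq L$ and primes $\fq_\beta$, marked by prime elements $p_\beta\in\fq_\beta$, such that the following hold for $\cQ=\{\fP\}\cup\{\fq_\beta\mid\beta<\tau\}$.
\begin{enumerate}[label=\textup{(K.\arabic*)}]
\item\label{K1} The field $K$ fits $\cQ$.
\item\label{K2} For each $\beta$, we have $\height\fq_\beta=d_\beta+1$, the ring $(T/p_\beta T)_{\fq_\beta}$ is regular, and $p_\beta\notin\fq_\gamma$ for $\gamma<\beta$.
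\item\label{K3} Every prime element of $T$ lies in a member of $\cQ$.
\item\label{K4} A coset meets $K$ if, for some finitely generated subfield of $K$, it is defined over that subfield at every member of $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the prime elements of $T$ as $(\pi_\beta)_{\beta<\tau}$, allowing repetitions. Since $T$ is Noetherian, there are at most $\tau$ cosets. List them as $(C_\beta)_{\beta<\tau}$, with each occurring $\tau$ times and hence at arbitrarily large indices.

At stage $\beta<\tau$ we shall choose $x_\beta$, $p_\beta$, and $\fq_\beta$. For $\beta\leq\tau$, let $K_\beta$ be the subfield of $L$ generated by the $x_\gamma$ and $p_\gamma$ with $\gamma<\beta$, and let $\cQ_\beta=\{\fP\}\cup\{\fq_\gamma\mid\gamma<\beta\}$. Both are small when $\beta<\tau$. We maintain the condition that $K_\beta$ fits $\cQ_\beta$. It holds for $\beta=0$ and passes to limit ordinals by taking unions. Assuming it for $\beta$, make the following choices.

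\emph{Step 1.} If $C_\beta$ is defined over $K_\beta$ at every member of $\cQ_\beta$, use Lemma~\ref{adjoin} to choose $x_\beta\in C_\beta$ such that $K_\beta(x_\beta)$ fits $\cQ_\beta$. Otherwise put $x_\beta=0$.

\emph{Step 2.} By Lemma~\ref{generic}(2), some element of $\m$ lies in no member of $\cQ_\beta$, and the same is true of its prime factors. Choose a prime element $\pi$ that lies in no member of $\cQ_\beta$, taking $\pi=\pi_\beta$ if possible. No member of $\cQ_\beta$ contains $\pi\m$. So Lemma~\ref{adjoin} gives $p_\beta\in\pi+\pi\m$ such that $K_{\beta+1}=K_\beta(x_\beta,p_\beta)$ fits $\cQ_\beta$. Note that $p_\beta$ is a unit multiple of $\pi$.

\emph{Step 3.} Write each element of $K_{\beta+1}^\times$ as $p_\beta^nr/s$ with $n\in\mathbb Z$ and $r,s\in T\setminus p_\beta T$. The regular locus of the domain $T/p_\beta T$ is open and nonempty, so $(T/p_\beta T)[1/e]$ is regular for some $e\in T\setminus p_\beta T$. Use Lemma~\ref{pick} to choose a prime $\fq_\beta\ni p_\beta$ of height $d_\beta+1$ that avoids $e$ and all the chosen $r$ and $s$. Then $K_{\beta+1}$ also fits $\fq_\beta$, with mark $p_\beta$.

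Put $K=K_\tau$. Properties \ref{K1} and \ref{K2} hold by construction. Property \ref{K3} holds because $\pi_\beta$ lies either in a member of $\cQ_\beta$ or in $p_\beta T\subseteq\fq_\beta$. Finally, let $C$ be a coset as in \ref{K4}. The finitely generated subfield lies in $K_\beta$ for all large $\beta<\tau$. For one such $\beta$ we have $C_\beta=C$, and then $x_\beta\in C\cap K$.
\end{proof}

It remains to pass from the field to the ring.

\begin{lemma}\label{ring}
With the notation of Lemma~\ref{field}, put $A=K\cap T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Aa} If an ideal $J$ of $T$ lies in no member of $\cQ$, then $A+J=T$ and $J=(J\cap A)T$.
\item\label{Ab} Every finitely generated ideal $I$ of $A$ satisfies $IT\cap A=I$.
\item\label{Ac} The ring $A$ is local, with completion $T$.
\item\label{Ad} We have $\fP\cap A=(0)$ and $\fq_\beta\cap A=p_\beta A$. The ring $A$ is a UFD, and the ideals $p_\beta A$ list its height one primes without repetition.
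\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Aa} Every coset of $J$ is defined over the prime field at every member of $\cQ$, so it meets $A$ by \ref{K4}. Thus $A+J=T$. The same applies to $\m J$, because no member of $\cQ$ is maximal. Hence $J=(J\cap A)T+\m J$, and Nakayama's lemma gives $J=(J\cap A)T$.

\ref{Ab} Let $I=(a_1,\dots,a_n)A$ with all $a_i\neq0$, and let $c\in IT\cap A$. We induct on $n$. If $n=1$, then $c/a_1\in K\cap T=A$. If $n>1$, put $I'=(a_1,\dots,a_{n-1})A$ and
\[
C=\{x\in T\mid c-a_nx\in I'T\}.
\]
This set is nonempty, so it is a coset of the ideal $(I'T:a_n)$. Fix $\fq\in\cQ$. By \eqref{divide}, we have $I'T_\fq=a_jT_\fq$ for some $j<n$. Since colon ideals commute with localization,
\[
C_\fq=\{x\in T_\fq\mid c-a_nx\in a_jT_\fq\}.
\]
If $a_n\in a_jT_\fq$, then $c\in a_jT_\fq$ and $C_\fq=T_\fq$. Otherwise $a_j\in a_nT_\fq$ by \eqref{divide}, so $c\in a_nT_\fq$ and
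\[
C_\fq=c/a_n+(a_j/a_n)T_\fq .
\]
In both cases $C$ is defined at $\fq$ over the field generated by $c,a_1,\dots,a_n$. By \ref{K4} there is $x\in C\cap A$. Then $c-a_nx\in I'T\cap A=I'$ by induction, so $c\in I$.

\ref{Ac} An element of $A\setminus\m$ has its inverse in $K\cap T$, so $\n=\m\cap A$ is the only maximal ideal of $A$. By \ref{Ab}, a strictly ascending chain of finitely generated ideals of $A$ would remain strict in $T$. Hence $A$ is Noetherian. For $n\geq1$, part \ref{Aa} gives $A+\m^n=T$ and $\m=\n T$, and then \ref{Ab} gives $\m^n\cap A=\n^n$. So the natural maps $A/\n^n\to T/\m^n$ are isomorphisms, and $\widehat A=T$.

\ref{Ad} By \ref{K1} we have $K^\times\subseteq T_\fP^\times$, so $\fP\cap A=(0)$. Also by \ref{K1}, a nonzero $a\in\fq_\beta\cap A$ is a positive power of $p_\beta$ times a unit of $T_{\fq_\beta}$. Thus $a\in p_\beta T_{\fq_\beta}\cap T=p_\beta T$, and $a/p_\beta\in K\cap T=A$. This shows that $\fq_\beta\cap A=p_\beta A$, so $p_\beta$ is prime in $A$.

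A nonzero nonunit of $A$ has a prime factor in $T$, so by \ref{K3} it lies in a member of $\cQ$. That member is not $\fP$, so the element is divisible in $A$ by some $p_\beta$. As $A$ is Noetherian, every nonzero element is therefore a unit times a product of the $p_\beta$. So $A$ is a UFD whose height one primes are the $p_\beta A$. They are distinct by \ref{K2}.
\end{proof}

\section{The Main Theorem}

When $T$ is equicharacteristic and $\dim T\geq3$, the following is \cite[Theorem 4.1]{FJ}.

\begin{thm}\label{main}
Let $(T,\m)$ be a complete local UFD with $\dim T\geq2$ and $|T|=|T/\m|$. Let $\fP\neq\m$ be a prime ideal that meets the prime subring of $T$ only in zero. For $0\leq d\leq\min(\height\fP,\dim T-2)$, let $\lambda_d$ be cardinals whose sum is $|T|$. Then $T$ is the completion of a local UFD $A$ with these properties:
\begin{enumerate}
\item $\fP\cap A=(0)$ and $\alpha(A,(0))=\height\fP$;
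\item for each $d$, exactly $\lambda_d$ height one primes $\p$ of $A$ have $\alpha(A,\p)=d$;
\item the formal fiber ring at each height one prime of $A$ is a regular local ring;
\item the formal fiber ring at each prime of $A$ of height at least two is a field.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a sequence $(d_\beta)_{\beta<\tau}$ in the given range that takes each value $d$ exactly $\lambda_d$ times, and let $A$ be the ring of Lemma~\ref{ring}. It is a local UFD with completion $T$, and $\fP\cap A=(0)$. By Lemma~\ref{ring}\ref{Aa},
\begin{equation}\label{dichotomy}
\text{every prime $\fr$ of $T$ lies in a member of $\cQ$ or equals $(\fr\cap A)T$.}
\end{equation}
We combine this with Lemma~\ref{ring}\ref{Ad} to compute the fibers.

Suppose that $\fr\cap A=(0)$. By \eqref{dichotomy}, either $\fr\subseteq\fP$ or $\fr\subseteq\fq_\beta$ for some $\beta$. In the second case the inclusion is strict because $p_\beta\notin\fr$, so $\height\fr\leq d_\beta\leq\height\fP$. Thus $\fP$ has the greatest height among the primes over $(0)$, which proves (1).

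Suppose that $\fr\cap A=p_\beta A$. Then $\fr\not\subseteq\fP$. If $\fr\subseteq\fq_\gamma$, then $p_\beta A\subseteq p_\gamma A$, and so $\gamma=\beta$. The remaining alternative in \eqref{dichotomy} is $\fr=p_\beta T$. In every case $\fr\subseteq\fq_\beta$, and $\fq_\beta$ itself lies over $p_\beta A$. The formal fiber ring is therefore local, with maximal ideal coming from $\fq_\beta$, and hence
\[
T\otimes_A\kappa(p_\beta A)\cong(T/p_\beta T)_{\fq_\beta}.
\]
By \ref{K2} this ring is regular of dimension $d_\beta$. This proves (2) and (3).

Finally, let $\height\p\geq2$. By faithful flatness, some prime $\fr$ of $T$ lies over $\p$. The members of $\cQ$ contract to primes of height at most one, so \eqref{dichotomy} forces $\fr=\p T$. The formal fiber ring at $\p$ is thus a localization of the domain $T/\p T$ with exactly one prime ideal, and so it is a field. This proves (4).
\end{proof}

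\begin{remark}
The hypothesis on the prime subring is necessary for (1), since $A$ contains that subring.
\end{remark}

\section{The Excellent Case}

A local ring is excellent if and only if it is universally catenary and its formal fiber rings are geometrically regular \cite[7.8.3]{EGA}. The first condition holds whenever the completion is equidimensional \cite[Theorem 31.6]{Mat86}. Over a field of characteristic zero, geometric regularity is the same as regularity. The last sentence of the next theorem recovers \cite[Theorem 5.1]{FJ}.

\begin{thm}\label{excellent}
In Theorem~\ref{main}, suppose also that $\mathbb Q\subseteq T$ and that $T_\fP$ is regular. Then $A$ can be taken to be excellent. In particular, if $T$ is regular and contains $\mathbb Q$, then for every nonmaximal $\fP$ the ring $A$ can be taken to be an excellent regular local ring.
\end{thm}

\begin{proof}
Take the ring $A$ constructed above. It is universally catenary because $T$ is a domain, and it contains $\mathbb Q$. Its formal fiber rings at nonzero primes are regular by (3) and (4), so only the generic one remains.

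By \eqref{dichotomy}, each local ring of the generic formal fiber ring is a localization of $T_\fP$ or of some $T_{\fq_\beta}$. The former is regular by hypothesis. The latter is regular because its quotient by the nonzerodivisor $p_\beta$ is regular. Hence $A$ is excellent.

For the last assertion, a regular local ring is a UFD with regular localizations, and a local ring with regular completion is regular.
\end{proof}

\begin{remark}
Regularity of $T_\fP$ cannot be omitted, because (1) makes $T_\fP$ a local ring of the generic formal fiber ring.
\end{remark}

We close by recovering the answer given in \cite{FJ} to the question of Heinzer, Rotthaus, and Sally.

\begin{example}
Let $T=\mathbb C[[x_1,\dots,x_n]]$ and $\fP=(x_1,\dots,x_d)$, where $1\leq d\leq n-2$. Take $\lambda_d=|\mathbb C|$ and let the other cardinals be zero. The resulting excellent regular local ring $A$ has uncountably many height one primes, and each of them satisfies $\alpha(A,\p)=\alpha(A,(0))=d$.
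\end{example}

\end{document}
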